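\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\ZZ{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\C{\mathcal C}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\ep{\epsilon}
\def\n{\mathbf n}

\begin{document}
\title[Models and everywhere convergence]{Topological models and everywhere convergence of multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an ergodic system has a topological model in which multiple ergodic averages of continuous functions converge at every point. We prove that any countable collection of almost everywhere convergent averages converges everywhere in a single model. In general the model cannot be minimal or uniquely ergodic: there is a mixing system such that, in each of its minimal models, the averages
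$$\frac1N\sum_{n=1}^Nf_1(T^nx)f_2(T^{2n}x)$$
diverge on a dense $G_\delta$ set for some continuous $f_1,f_2$. Any such obstruction is already present in the Pinsker factor. In particular, every K-automorphism has a strictly ergodic model in which the averages of all lengths converge uniformly. Among polynomial iterates in one variable and affine iterates in several variables, we determine all those for which the Jewett--Krieger theorem remains true.
\end{abstract}
\maketitle

\section{Introduction}

A {\it topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space and a homeomorphism of it. A {\it measure preserving system} (m.p.s.) $(X,\X,\mu,T)$ consists of a Lebesgue probability space and an automorphism of it. A t.d.s. is a {\it topological model} of a m.p.s. if it carries an invariant measure which makes the two isomorphic.

\medskip

By the theorem of Jewett \cite{J} and Krieger \cite{K}, an ergodic m.p.s. always has a strictly ergodic model. So after a change of model, Birkhoff averages of continuous functions have no exceptional points. Stronger ergodic theorems have since been put in this form. Gutman and Lian \cite{GL} characterized the minimal systems in which averages weighted by nilsequences converge everywhere. These are the {\it CF-Nil} systems, and Weiss' relative theorem \cite{W} provides models of this kind. Huang, Shao and Ye \cite{HSY} proved almost everywhere convergence of
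\begin{equation}\label{two}
\frac1{N^2}\sum_{m,n=1}^{N}\prod_{j=1}^df_j(T^{m+jn}x)
\end{equation}
by finding a strictly ergodic model in which these averages converge everywhere. Ouyang and Wu \cite{OW} did the same with nilsequence weights, using CF-Nil($\infty$) models.

\medskip

One would like to have such models for the one-dimensional averages
\begin{equation}\label{poly}
\frac1N\sum_{n=1}^N\prod_{j=1}^df_j(T^{p_j(n)}x),\qquad p_1,\dots,p_d\in\ZZ[n],
\end{equation}
above all for $p_j(n)=jn$. Ouyang and Wu \cite[Theorem D]{OW} found a CF-Nil($\infty$) system in which the averages with iterates $n,2n$ diverge at some point. Earlier, Pavlov \cite{P} had constructed strictly ergodic systems with many points of divergence along a given sparse sequence. These results concern particular models. For instance, the example in \cite{OW} is measurably an odometer, so it has another model in which all the averages \eqref{poly} converge uniformly. This leaves the question whether a good model always exists.

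\medskip

We show that the answer depends on whether minimality is required. Without it, almost everywhere convergence is enough. We prove this for general {\it averaging schemes} (Definition \ref{scheme}), which allow arbitrary iterates in a group and uncountable families of weights.

\begin{Maintheorem}\label{A}
Let a countable group act ergodically on a Lebesgue probability space, and let countably many averaging schemes converge almost everywhere for this action. Then the action has a topological model in which all of them converge everywhere.

Moreover, the averages \eqref{poly} converge almost everywhere for all bounded functions on an ergodic m.p.s. if and only if they converge everywhere for all continuous functions in some model of it.
\end{Maintheorem}

Together with known pointwise theorems, this has the following consequence.

\begin{Maintheorem}\label{B}
Every ergodic m.p.s. has a topological model in which the following averages converge at every point, for all continuous functions:
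\begin{enumerate}
\item $\frac1N\sum_{n\le N}\psi(n)f_1(T^nx)f_2(T^{2n}x)$, for every nilsequence $\psi$;
\item $\frac1N\sum_{n\le N}f(T^{t_n}x)$, where $t_n$ is the $n$-th prime;
\item the averages \eqref{poly}, whenever the $p_j$ have distinct degrees;
\item $\frac1N\sum_{n\le N}f_1(T^nx)\cdots f_d(T^{dn}x)$ for $d\le3$, and for every $d$ if the m.p.s. is distal or mixing.
\end{enumerate}
\end{Maintheorem}

\medskip

We turn to strictly ergodic models. Derrien and Lesigne \cite{DL} reduced almost everywhere convergence to systems of zero entropy. For linear iterates, the existence of a good strictly ergodic model admits the same reduction.

\begin{Maintheorem}\label{C}
Let $(X,\X,\mu,T)$ be an ergodic m.p.s. and let $\hat\Pi$ be a strictly ergodic model of its Pinsker factor. There is a strictly ergodic model $\hat X$ of $X$, having $\hat\Pi$ as a topological factor, with the following property. For any distinct nonzero integers $a_1,\dots,a_d$, the averages
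\begin{equation}\label{lin}
\frac1N\sum_{n=1}^N\prod_{j=1}^df_j(T^{a_jn}x)
\end{equation}
of continuous functions converge everywhere (respectively, uniformly) on $\hat X$ if and only if they do so on $\hat\Pi$.

In particular, every K-automorphism has a strictly ergodic model in which all the averages \eqref{lin} of continuous functions converge uniformly to $\prod_j\int f_j\,d\mu$.
\end{Maintheorem}

In zero entropy there is an obstruction which no change of minimal model removes. Bourgain's theorems on double recurrence and on polynomial iterates \cite{Bo1,Bo2} have no Jewett--Krieger form, and neither does the ergodic theorem along the primes.

\begin{Maintheorem}\label{D}
There is a mixing m.p.s. $(Y,\Y,\nu,S)$ of zero entropy with the following properties.
\begin{enumerate}
\item Let $a\ne b$ be nonzero integers. Let $(X,T)$ be any minimal model of $(Y\times Y,\nu\times\nu,S^b\times S^a)$, or of an ergodic extension of it. Then for some $f_1,f_2\in\C(X)$ the averages $\frac1N\sum_{n\le N}f_1(T^{an}x)f_2(T^{bn}x)$ diverge on a dense $G_\delta$ set.
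\item Let $t_n$ be the $n$-th prime, or let $t_n=p(n)$ with $p\in\ZZ[n]$ and $\deg p\ge2$. Let $(X,T)$ be any minimal model of $(Y,\nu,S)$ and let $f\in\C(X)$ be real and non-constant. Then on a dense $G_\delta$ set the averages of $f(T^{t_n}x)$ and of $f(T^{t_n}x)^2$ do not both converge.
\end{enumerate}
\end{Maintheorem}

A uniquely ergodic model contains a minimal one, so Theorem \ref{D} excludes uniquely ergodic models too. It also leads to a classification, which explains why the method of \cite{HSY,OW} works for \eqref{two} and cannot be extended to \eqref{lin}.

\begin{Maintheorem}\label{E}
Let $p_1,\dots,p_d\in\ZZ[n_1,\dots,n_s]$, where either $s=1$ or all the $p_j$ have degree at most one. For the averages
$$\frac1{N^s}\sum_{\n\in[1,N]^s}\prod_{j=1}^df_j(T^{p_j(\n)}x)$$
of continuous functions, the following are equivalent.
\begin{enumerate}
\item Every ergodic m.p.s. has a minimal model in which they converge everywhere.
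\item Every ergodic m.p.s. has a strictly ergodic model in which they converge everywhere.
\item They converge everywhere in every CF-Nil($\infty$) system.
\item All the $p_j$ have degree at most one, and any two of their nonzero linear parts are either equal or linearly independent.
\end{enumerate}
\end{Maintheorem}

No new case of almost everywhere convergence is claimed here. We also leave open an intrinsic description of the zero entropy systems which have a good minimal model.

\bigskip

\noindent{\bf Organization of the paper.} Section \ref{s2} fixes the terminology and states the results that we quote. Theorems \ref{A} and \ref{B} are proved in Section \ref{s3}, and Theorem \ref{C} in Section \ref{s4}. In Section \ref{s5} we construct the system of Theorem \ref{D} and deduce Theorem \ref{E}.

\section{Preliminaries}\label{s2}

Intervals are intervals of integers. We write $\C(X)$ for the space of continuous complex functions on $X$.

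\subsection{Topological models}
A t.d.s. is {\bf strictly ergodic} when it is minimal and has only one invariant probability measure. The support of the measure of a uniquely ergodic t.d.s. is minimal. In a minimal t.d.s. every invariant measure has full support, and for each nonempty open set $U$ there is $L_0$ such that any $L_0$ consecutive points of any orbit meet $U$. Models of group actions are defined as for a single transformation.

\begin{thm}\cite{W}\label{weiss}
Let $X\to Y$ be a factor map of ergodic m.p.s. and let $\hat Y$ be a strictly ergodic model of $Y$. Then $X$ has a strictly ergodic model $\hat X$ in which the factor map is a continuous map $\hat X\to\hat Y$.
\end{thm}

\subsection{Averaging schemes}

\begin{de}\label{scheme}
An {\bf averaging scheme} for a countable group $G$ consists of a countable set $I$, nonempty finite sets $I_N\subset I$, maps $g_1,\dots,g_d:I\to G$, and a set $\Psi$ of complex functions on $I$ bounded by $1$, with $1\in\Psi$. Given an action of $G$ on $X$, a point $x$ is {\bf good} for $(f_1,\dots,f_d)$ if
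$$A_N^\psi(f_1,\dots,f_d)(x)=\frac1{|I_N|}\sum_{n\in I_N}\psi(n)\prod_{j=1}^df_j(g_j(n)x)$$
converges as $N\to\infty$ for every $\psi\in\Psi$. The scheme {\bf converges almost everywhere} if almost every point is good for each given tuple of bounded measurable functions. It {\bf converges everywhere} if every point is good for every tuple of continuous functions. Its {\bf marginals} are the operators $A_{N,j}f(x)=|I_N|^{-1}\sum_{n\in I_N}f(g_j(n)x)$.
\end{de}

\begin{thm}\label{known}
For an ergodic m.p.s., the schemes listed in Theorem \ref{B} converge almost everywhere.
\end{thm}

For (1), with one null set for all nilsequences, see Bourgain \cite{Bo2} and Zorin-Kranich \cite{ZK}. Item (2) is due to Bourgain and Wierdl, see \cite{Wi}. Item (3) is due to Bourgain \cite{Bo1} for $d=1$ and to Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} in general. In (4), the distal case is in \cite{HSY}. The mixing case and the case $d=3$ are in the preprint \cite[Theorem 1.1 and Section 2]{OAI}, which is used nowhere else.

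\subsection{CF-Nil systems}
We refer to \cite{HK} for the Host--Kra seminorms $\interleave\cdot\interleave_{k,T}$ and factors $\Z_k$. For real $g$,
$$\interleave g\interleave_{k,T}^{2^k}=\lim_{H_k\to\infty}\cdots\lim_{H_1\to\infty}\ \E_{h_i^0,h_i^1\in[1,H_i]}\int\prod_{v\in\{0,1\}^k}g\circ T^{h_1^{v_1}+\dots+h_k^{v_k}}\,d\mu .$$
One has $\interleave g\interleave_{k,T}\le\|g\|_{L^{2^k}}$. If $\E(g|\Z_k)=0$, then $\interleave g\interleave_{k,T^Q}=0$ for every $Q\ge1$.

A strictly ergodic t.d.s. is {\bf CF-Nil($\infty$)} if each $\Z_k$ is given by a continuous factor map onto an inverse limit of minimal nilsystems. Every ergodic m.p.s. has such a model \cite{GL,OW}, by the Host--Kra structure theorem and Theorem \ref{weiss}. On a nilsystem, the averages in Theorem \ref{E} converge everywhere \cite{Le}.

\subsection{Entropy and the Pinsker factor}
The {\bf Pinsker factor} $\Pi$ is the largest factor of zero entropy. It is the same for all nonzero powers of $T$, and it contains the tail $\sigma$-algebra of every finite partition. The system is a {\bf K-automorphism} if $\Pi$ is trivial. Bernoulli shifts are disjoint from systems of zero entropy. For these facts and for the addition formula for entropy, see \cite{G}.

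\begin{thm}\label{ent}
\begin{enumerate}
\item \cite{Or} A nontrivial factor of an i.i.d. process is isomorphic to a Bernoulli shift. Bernoulli shifts of the same entropy, finite or infinite, are isomorphic.
\item \cite{T} If $\Y$ is a factor of an ergodic system $\X$ and $h(\Y)<h(\X)<\infty$, then $\X$ has a Bernoulli factor of entropy $h(\X)-h(\Y)$ which is independent of $\Y$.
\item \cite{Li} A finite-dimensional t.d.s. of finite topological entropy $h$ has topological factors of every entropy in $[0,h]$.
\end{enumerate}
\end{thm}

We shall also use McDiarmid's inequality. If $F$ is a function of independent variables, and changing the $i$-th one changes $F$ by at most $c_i$, then $\PP(|F-\E F|>t)\le2\exp(-2t^2/\sum c_i^2)$.

\section{Proofs of Theorems A and B}\label{s3}

We multiply a generating family of functions by an amplitude which varies slowly along orbits and vanishes on the exceptional sets. Slowly varying amplitudes were used by Katznelson and Weiss \cite{KW} to build systems in which all points are generic. The cutoff below is a variant of Rubio de Francia's iteration of a maximal operator.

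\subsection{A cutoff lemma}

\begin{lem}\label{cont}
Let $(A_{N,j})_N$ be a marginal of a scheme which converges almost everywhere. If $0\le v_m\le1$ and $v_m\downarrow0$ a.e., then $\sup_NA_{N,j}v_m\downarrow0$ a.e.
\end{lem}

\begin{proof}
For $m\ge l$ and any $N_0$,
$$\int\sup_NA_{N,j}v_m\,d\mu\le N_0\int v_m\,d\mu+\int\sup_{N>N_0}A_{N,j}v_l\,d\mu .$$
Since $A_{N,j}v_l$ converges a.e., the last integral tends to $\int v_l\,d\mu$ as $N_0\to\infty$. Let $m$, $N_0$ and $l$ tend to infinity in this order.
\end{proof}

Enumerate the given schemes. Choose finite symmetric sets $K_k\ni e$ which increase to $G$. For $v\ge0$ let $M_kv$ be the maximum of the functions $v\circ g$, $g\in K_k$, and of the functions $\sup_NA_{N,j}v$ belonging to the first $k$ schemes.

\begin{lem}\label{cutoff}
Fix $k$, and let $C^{(m)}$ be increasing Borel sets with $\mu(C^{(m)})\to1$. For large $m$ there is a Borel function $u$ on $X$, with $0\le u\le1$, such that
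$$u=1\text{ outside }C^{(m)},\qquad\int u\,d\mu\le2^{-k-1},\qquad M_ku\le u+2^{-k}\text{ everywhere}.$$
\end{lem}

\begin{proof}
Let $v$ be the indicator of $X\setminus C^{(m)}$ and put $u=2^{-k}\sum_{0\le i<2^k}M_k^iv$. We have $v\le M_k^iv\le1$, which gives the first property. The third follows from the sublinearity of $M_k$. By Lemma \ref{cont} and induction on $i$, each $M_k^iv$ decreases to $0$ a.e. as $m\to\infty$. This gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We may assume that $X$ is a compact metric space and that $G$ acts by Borel maps. Fix a countable $G$-invariant family $\F$ of indicators of Borel sets which contains $1$ and separates points.

\medskip
\noindent{\bf Step 1: the model.}
We define functions $u_k$ by induction. Given $u_1,\dots,u_{k-1}$, put $\alpha_k=\prod_{l<k}(1-u_l)$. By the hypothesis and Lusin's theorem, there are increasing compact sets $C^{(m)}$, of measure tending to $1$, with two properties:
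\begin{itemize}
\item the functions $\phi\in\F$ and $u_l\circ g$, for $l<k$ and $g\in G$, are continuous on $C^{(m)}$;
\item for each scheme, every point of $C^{(m)}$ is good for every tuple of finite products of the functions $(\alpha_k\phi)\circ g$, where $\phi\in\F$ and $g\in G$.
\end{itemize}
Lemma \ref{cutoff} selects one of these sets, called $C_k$, and a function $u_k$. As $K_k$ is symmetric,
\begin{equation}\label{slow}
|u_k(gx)-u_k(x)|\le2^{-k}\qquad(x\in X,\ g\in K_k).
\end{equation}

Put $\alpha=\prod_{k\ge1}(1-u_k)$, so that $\int\alpha\,d\mu\ge1/2$. Define a map into the Hilbert cube by
$$\iota(x)=\big(\alpha(gx)\phi(gx)\big)_{\phi\in\F,\,g\in G}.$$
It is equivariant for the action $(h\xi)_{\phi,g}=\xi_{\phi,gh}$. It is injective on the set of points whose orbit meets $\{\alpha>0\}$, and this set has full measure by ergodicity. Hence $\hat X=\overline{\iota(X)}$, with the measure $\iota_*\mu$, is a model.

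\medskip
\noindent{\bf Step 2: the points of the model.}
Let $\xi=\lim_i\iota(x_i)$. After passing to a subsequence, all the limits
$$\bar u_k(g)=\lim_iu_k(gx_i),\qquad\bar\phi(g)=\lim_i\phi(gx_i),\qquad\rho_k=\lim_i\prod_{l\ge k}(1-u_l(x_i))$$
exist. The numbers $\rho_k$ increase to some $\rho\le1$. Put $\bar\alpha_k=\prod_{l<k}(1-\bar u_l)$ and $\bar\alpha=\lim_k\bar\alpha_k$. For $g\in K_k$, inequality \eqref{slow} gives $|\xi_{\phi,g}-\rho_k\bar\alpha_k(g)\bar\phi(g)|\le2^{1-k}$. Therefore
\begin{equation}\label{point}
\xi_{\phi,g}=\rho\,\bar\alpha(g)\bar\phi(g)\qquad(\phi\in\F,\ g\in G).
\end{equation}

\medskip
\noindent{\bf Step 3: convergence at $\xi$.}
If $\sum_k\bar u_k(e)=\infty$, then $\sum_k\bar u_k(g)=\infty$ for all $g$ by \eqref{slow}. In this case $\xi=0$, and every non-constant monomial in the coordinates vanishes on its orbit. Multiplication by a constant does not affect convergence, and the averages of each $\psi\in\Psi$ converge by the hypothesis applied to constant functions. So $\xi$ is good.

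Suppose now that $\sum_k\bar u_k(e)<\infty$, and fix a scheme. By the Stone--Weierstrass theorem it suffices to treat monomials $f_j(\xi)=\prod_s\xi_{\phi_{j,s},h_{j,s}}$. Let $R$ be the sum of their degrees. By \eqref{point},
$$\prod_jf_j(g_j(n)\xi)=\rho^Rb(n),\qquad b(n)=\prod_{j,s}(\bar\alpha\bar\phi_{j,s})(h_{j,s}g_j(n)).$$
Define $b_k$ in the same way, with $\bar\alpha_k$ in place of $\bar\alpha$.

Take $k$ so large that $\bar u_k(e)<1$, all the $h_{j,s}$ lie in $K_k$, and our scheme is among the first $k$. Then $x_i\in C_k$ for large $i$. Let $x^*\in C_k$ be a limit point of $(x_i)$. By continuity on $C_k$,
$$b_k(n)=\prod_{j,s}(\alpha_k\phi_{j,s})(h_{j,s}g_j(n)x^*).$$
As $x^*$ is good, the averages of $\psi b_k$ converge for every $\psi\in\Psi$.

On the other hand, $|b(n)-b_k(n)|\le\sum_{j,s}\sum_{l\ge k}\bar u_l(h_{j,s}g_j(n))$. For fixed $N$, the inequalities \eqref{slow} and $A_{N,j}u_l\le u_l+2^{-l}$ pass to the limit along $(x_i)$. Thus
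$$\sup_N\frac1{|I_N|}\sum_{n\in I_N}|b(n)-b_k(n)|\le R\sum_{l\ge k}\big(\bar u_l(e)+2^{1-l}\big).$$
The right side tends to $0$ as $k\to\infty$. Hence the averages of $\psi b$ converge, and $\xi$ is good.

\medskip
\noindent{\bf Step 4: the converse for \eqref{poly}.}
Work in a model with everywhere convergence. Given $|f_j|\le1$, choose continuous $f_j'$ with $|f'_j|\le1$ and $\|f_j-f_j'\|_1\le\ep$. The upper limit of the difference between the two averages is at most $\sum_j\lim_NA_{N,j}|f_j-f_j'|$. These limits exist a.e. by \cite{Bo1}, and the integral of their sum is at most $d\ep$. Since $\ep$ is arbitrary, the averages of the $f_j$ converge a.e. \qed

\subsection{Proof of Theorem \ref{B}}
The listed averages form countably many schemes for $G=\ZZ$. In (1) we take for $\Psi$ the set of all nilsequences bounded by $1$. Now combine Theorems \ref{known} and \ref{A}. \qed

\section{The proof of Theorem \ref{C}}\label{s4}

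We first construct a model of the Bernoulli shift. An entropy argument then transfers its properties to a general system.

\subsection{Resampling}
The next lemma describes one round of the Moser--Tardos algorithm \cite{MT}. Its second estimate follows the idea of Haeupler, Saha and Srinivasan \cite{HSS}.

Let $\xi,\xi'$ be independent copies of an i.i.d. process indexed by $\ZZ$. Let $E$ be an event of probability at most $p$ which depends on the coordinates in an interval $I$ of length $r$. Call $I+t$ {\bf bad} if $\xi$ shifted by $t$ lies in $E$. Let $\tilde\xi$ equal $\xi'$ on the union of the bad intervals, and $\xi$ elsewhere.

\begin{lem}\label{resample}
Let $R\ge r$ and $4R^3p\le1$. Then $\PP(\tilde\xi\in E)\le4r^3p^2$. For every event $F$ which depends on an interval of length $R$,
$$\PP(\tilde\xi\in F)\le(1+4R^3p)\,\PP(\xi\in F).$$
\end{lem}

\begin{proof}
Let $W$ be the interval on which $F$ depends, and let $J$ be the part of $W$ covered by bad intervals. If $J$ has $m\ge1$ components, choose for each of them a bad interval which meets it. These $m$ intervals are disjoint, because three pairwise intersecting intervals have a common point. There are at most $(2R^3)^m$ possibilities for $J$ together with the chosen intervals.

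Fix one possibility. The event that the chosen intervals are bad has probability at most $p^m$. It is independent of $(\xi'|_J,\xi|_{W\setminus J})$, which has the law of $\xi|_W$. Consequently
$$\PP(\tilde\xi\in F,\ J\ne\varnothing)\le\PP(\xi\in F)\sum_{m\ge1}(2R^3p)^m\le4R^3p\,\PP(\xi\in F).$$
This gives the second estimate. For the first take $F=E$ and $W=I$, and note that $\tilde\xi\in E$ forces $J\ne\varnothing$.
\end{proof}

\begin{prop}\label{bern}
Every Bernoulli shift has a strictly ergodic model with the following property. If all the $p_j$ and all the $p_i-p_j$, $i\neq j$, are non-constant, then the averages \eqref{poly} of continuous functions converge uniformly to the product of the integrals.
\end{prop}

\begin{proof}
We work in the shift space over the alphabet $\{0,1\}^\N$. A {\it test} is a tuple of polynomials as in the statement, together with indicators $f_1,\dots,f_d$ of clopen sets. Write $A_N$ for its averages, and enumerate the tests. Put
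$$\ep_k=4^{-k^2},\qquad N_k=2^{k^{3/4}},\qquad j(k)=\lceil3\sqrt k\,\rceil.$$
Call a test {\it $k$-admissible} if it is among the first $k$ and satisfies two conditions.
\begin{enumerate}
\item[(a)] For $N<N_{k+1}$, the function $A_N$ depends only on the coordinates in $[-4^k,4^k]$.
\item[(b)] Let $Z$ be any image of an i.i.d. process under a sliding block code of radius $\rho=2\cdot4^{j(k)}$. Then, with probability at least $1-\ep_k/4k$,
\begin{equation}\label{constraint}
\Big|A_N(Z)-\prod_j\E f_j(Z)\Big|\le\frac1k\qquad\text{for all }N_k\le N<N_{k+1}.
\end{equation}
\end{enumerate}
Every test is $k$-admissible for large $k$. This is clear for (a). For (b), each term of $A_N(Z)$ depends on $O(\rho)$ independent variables, and each variable affects $O(\rho)$ terms. In all but $O(\rho)$ terms the $d$ factors are independent. McDiarmid's inequality bounds the probability of failure for a given $N$ by $2\exp(-cN/k^2\rho^2)$, with $c>0$ depending on the test. This suffices.

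\medskip
Fix a large $k_0$. We construct stationary processes $Z^k=\Phi_k(\xi^k)$, where $\xi^k$ is i.i.d. and $\Phi_k$ is a sliding block code of radius $2\cdot4^k$. For $k\le k_0$ let $Z^k$ be one and the same uniform i.i.d. process. For $k\ge k_0$ let $F_k$ be the set of sequences $z$ such that
$$\Big|A_N(z)-\prod_j\E f_j(Z^{j(k)})\Big|>\frac1k$$
for some $k$-admissible test and some $N_k\le N<N_{k+1}$. This is a clopen set. Put $E_k=F_{k_0}\cup\dots\cup F_k$. We shall ensure that
\begin{equation}\label{induct}
\PP(Z^k\in E_k)\le\ep_k\qquad(k\ge k_0).
\end{equation}
For $k=k_0$ this follows from (b).

Given $Z^k$, the event $\{Z^k\in E_k\}$ depends on $\xi^k$ in $[-3\cdot4^k,3\cdot4^k]$. Resample $\xi^k$ with respect to this event, using a new independent copy $\xi'$. Put $\xi^{k+1}=(\xi^k,\xi')$ and $Z^{k+1}=\Phi_k(\tilde\xi^k)$. The new code has radius $2\cdot4^k+6\cdot4^k=2\cdot4^{k+1}$.

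Assume that \eqref{induct} holds below $k$. The first part of Lemma \ref{resample} gives
$$\PP(Z^k\in E_{k-1})\le4^{3k+4}\ep_{k-1}^2\le\ep_k/2 .$$
For $\max(j(k),k_0)\le l<k$, the event $\{Z^l\in F_k\}$ depends on $\xi^l$ in an interval of length $4^{k+1}$, and $\ep_l\le4^{-9k}$. So the second part gives
$$\PP(Z^k\in F_k)\le(1+4^{4-6k})^k\,\PP(Z^{j(k)}\in F_k)\le\ep_k/2 .$$
This proves \eqref{induct}.

\medskip
We have $\PP(Z_0^{k+1}\ne Z_0^k)\le4^{k+2}\ep_k$. Thus almost surely every coordinate is eventually constant in $k$. The limit $Z$ is a factor of an i.i.d. process, and $\PP(Z_0\ne Z_0^{k_0})\le1/2$. Fano's inequality, applied to the first $m$ bits of each symbol, gives $h(Z)\ge(m/2-1)\log2$ for every $m$. Hence $Z$ is a Bernoulli shift of infinite entropy.

By \eqref{induct}, $\PP(Z\in F_k)=0$ for every $k\ge k_0$. So the support $\hat B$ of the law of $Z$ misses every $F_k$. Since $\E f(Z^{j(k)})\to\E f(Z)$, the averages of each test converge uniformly on $\hat B$ to the product of the integrals. This extends to continuous functions by linearity and approximation. The case $d=1$, $p_1(n)=n$ shows that $\hat B$ is strictly ergodic.

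Finally, let $0<h<\infty$. Keeping finitely many bits of each symbol, we get a factor of $\hat B$ which is a subshift of finite entropy greater than $h$. By Theorem \ref{ent}(3) it has a topological factor of entropy $h$. This factor inherits strict ergodicity and uniform convergence. By the variational principle and Theorem \ref{ent}(1), it is a model of the Bernoulli shift of entropy $h$.
\end{proof}

\subsection{Joinings of maximal entropy}
Let $(X,\X,\mu,T)$ be ergodic and of positive entropy. Choose factors $\X_k\uparrow\X$ of finite entropy, with $\X_0$ trivial. Applying Theorem \ref{ent}(2) to each pair $\X_{k-1}\subset\X_k$, we obtain increasing Bernoulli factors $\B_k\subset\X_k$ with $h(\B_k)=h(\X_k)$. Their join $\B$ is a product of Bernoulli shifts, so it is Bernoulli. The next lemma adapts an argument of Berg \cite{Be}.

\begin{lem}\label{berg}
Let $a_1,\dots,a_d$ be nonzero integers and let $\lambda$ be a probability measure on $X^d$ invariant under $\tau=T^{a_1}\times\dots\times T^{a_d}$. Assume that its marginals $\mu_j$ satisfy
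\begin{equation}\label{marg}
\frac1{|a_j|}\sum_{0\le i<|a_j|}T^i_*\mu_j=\mu,
\end{equation}
and that $\lambda=\mu^{\otimes d}$ on $\B^{\otimes d}$. Then for all bounded $f_j$,
$$\int f_1\otimes\dots\otimes f_d\,d\lambda=\int\E_\mu(f_1|\Pi)\otimes\dots\otimes\E_\mu(f_d|\Pi)\,d\lambda .$$
\end{lem}

\begin{proof}
By \eqref{marg}, $\mu_j$ has a bounded density with respect to $\mu$. It is $T^{a_j}$-invariant, hence $\Pi$-measurable. So conditional expectations on $\Pi$ for $\mu$ also serve for $\mu_j$. By approximation we may assume that all the $f_j$ are $\X_k$-measurable for one $k$.

Let $\X^j,\B^j,\Pi^j$ be the copies of $\X_k,\B_k,\Pi$ in the $j$-th coordinate. All entropies below refer to $(\lambda,\tau)$ unless stated otherwise. The measures in \eqref{marg} give isomorphic $T^{a_j}$-systems, and entropy is affine. Hence
$$h(\X^j)=|a_j|h_\mu(T,\X_k)=h(\B^j),\qquad h(\Pi^j)=0.$$
Fix $j$ and put $\Y=\bigvee_i\Pi^i\vee\bigvee_{i\ne j}\X^i$. As the $\B^i$ are independent,
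$$h(\X^j\vee\Y)\ge\sum_ih(\B^i)\ge h(\X^j)+h(\Y).$$
Thus $h(\X^j|\Y)=h(\X^j)$, and the same holds for $\tau^m$.

Let $P\subset\X^j$ be a finite partition. Apply the addition formula for $\tau^m$ to the factor generated by $P$. It writes both sides of the last equality as sums of two terms, and conditioning on $\Y$ cannot increase either term. So $h(\tau^m,P|\Y)=h(\tau^m,P)$, and
$$H(P|\Y)\ge h(\tau^m,P)\ge H\Big(P\,\Big|\bigvee_{i\ge m}\tau^{-i}P\Big).$$
The tail $\sigma$-algebra of $P$ lies in $\Pi^j$. Letting $m\to\infty$ gives $H(P|\Y)\ge H(P|\Pi^j)$. Since $\Pi^j\subset\Y$, the factors $\X^j$ and $\Y$ are conditionally independent over $\Pi^j$. We can therefore replace the $f_j$ by their conditional expectations, one at a time.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
If the entropy is zero, take $\hat X=\hat\Pi$. Otherwise let $\B$ be as above, and let $\hat B$ be its model from Proposition \ref{bern}. By disjointness, $\hat\Pi\times\hat B$ is a strictly ergodic model of $\Pi\vee\B$. Theorem \ref{weiss} extends it to a strictly ergodic model $\hat X$ of $X$. Convergence on $\hat X$ clearly implies convergence on $\hat\Pi$.

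For the converse, let $x_i\in\hat X$ and $N_i\to\infty$. Let $\lambda$ be a limit point of the measures
$$\frac1{N_i}\sum_{n=1}^{N_i}\delta_{(T^{a_1n}x_i,\dots,T^{a_dn}x_i)}.$$
It is $\tau$-invariant. It satisfies \eqref{marg} by unique ergodicity, and it projects to the product measure on $\hat B^d$ by Proposition \ref{bern}. By Lemma \ref{berg}, $\lambda$ is determined by its projection to $\hat\Pi^d$.

If the averages converge everywhere on $\hat\Pi$, take $x_i=x$. All limit points then have the same projection, so the averages converge at $x$. If they converge uniformly on $\hat\Pi$, the projection is the same for all sequences $x_i\to x$ and $N_i\to\infty$. By compactness the convergence on $\hat X$ is uniform. For a K-automorphism $\hat\Pi$ is a point, and Lemma \ref{berg} identifies the limit. \qed

\section{Counterexample for minimal models}\label{s5}

A change of model can remove an isolated exceptional point. We shall produce long runs of consecutive exceptional points, in a way that survives small changes of the functions in $L^1$. In a minimal model such a run must visit any given open set.

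\subsection{A class of mixing systems}
We use cyclic words with pseudorandom rotations, as in Prikhod'ko's variant \cite{Pr} of Ornstein's random rank one construction.

Let $q_1=2$ and $q_{k+1}=n_kq_k$, where $n_k\ge2^k$. Given maps $\omega_k:\ZZ/n_k\ZZ\to\ZZ/q_k\ZZ$, define $w_k:\ZZ\to\ZZ/q_k\ZZ$ by
$$w_k(jq_k+r)=r+\omega_k(j)\qquad(j\in\ZZ,\ 0\le r<q_k).$$
We call $[jq_k,(j+1)q_k)$ the $j$-th {\bf block}. The map $w_k$ induces a map $\ZZ/q_{k+1}\ZZ\to\ZZ/q_k\ZZ$ which preserves uniform measure. Let $(Y,\nu)$ be the inverse limit.

For $y=(y_k)\in Y$ write $y_{k+1}=j_kq_k+r_k$, with $0\le j_k<n_k$ and $0\le r_k<q_k$. The digit $j_k$ is uniform and independent of $y_k$. By the Borel--Cantelli lemma, for a.e. $y$,
\begin{equation}\label{interior}
q_{l-1}\le r_l<q_l-q_{l-1}\quad\text{for all large }l.
\end{equation}
So we can define $S^my$ as the point whose $l$-th coordinate is $y_l+m$ for all large $l$. If $0\le r_l+m<q_l$ for all $l\ge k$, then $(S^my)_k=y_k+m$. In particular,
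\begin{equation}\label{follow}
\nu\{(S^my)_k\ne y_k+m\}\le2|m|/q_k .
\end{equation}
Letting $k\to\infty$ shows that $S$ preserves $\nu$. By \eqref{follow} and Fano's inequality, the entropy of $S$ on the partition given by $y_k$ tends to $0$. These partitions increase and generate, so $S$ has zero entropy.

Let $\eta_k$ be the largest $\ell^1$ distance, over $l\not\equiv0\pmod{n_k}$, between the distribution of $(\omega_k(j),\omega_k(j+l))$ for uniform $j$ and the uniform distribution.

\begin{lem}\label{mixing}
If $\eta_k\to0$, then $S$ is mixing.
\end{lem}

\begin{proof}
Let $F,F'$ be real functions of $y_{k_0}$, bounded by $1$ and of mean zero. For $k\ge k_0$ view them as functions on $\ZZ/q_k\ZZ$, and put $c_k(m)=\E_tF(t+m)F'(t)$.

Let $q_k\le m<q_{k+1}$. To compute $c_{k+1}(m)$, write $t=jq_k+r$ and average first over $j$. If $m\le q_{k+1}-q_k$, then $t$ and $t+m$ lie in different blocks modulo $q_{k+1}$, so $|c_{k+1}(m)|\le\eta_k$. Compute $c_{k+2}(m)$ in the same way. Now $t$ and $t+m$ lie in the same block for a proportion $1-m/q_{k+1}$ of the values of $r$, and in adjacent blocks otherwise. Hence
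$$|c_{k+2}(m)|\le(1-m/q_{k+1})|c_{k+1}(m)|+\eta_{k+1}\le\eta_k+1/n_k+\eta_{k+1}.$$
By \eqref{follow}, $\int F\circ S^m\cdot F'\,d\nu=c_{k+2}(m)+O(1/n_{k+1})$, which tends to $0$.
\end{proof}

\subsection{Choice of the rotations}
Each sequence $(t_n)$ in Theorem \ref{D}(2) has the following property. For every $q$, the set of $n$ with $|t_n-t_{n'}|<q$ for some $n'\ne n$ has density zero. For the primes this follows from Brun's sieve.

There are countably many {\bf tasks}: a task $\mathrm I(L)$ for each integer $L\ge4$, and a task $\mathrm{II}(L,t)$ for each $L\ge4$ and each such sequence $t=(t_n)$. List them so that each occurs infinitely often. To the $e$-th entry of the list attach the number $M=10eL^{L+1}$, and assign to it the next $M^2$ even levels $k$.

At every level we start from a map $\omega_k$ with $\eta_k\le1/k$. By McDiarmid's inequality a random map has this property once $n_k$ is large. At odd levels we keep it. At an even level we take $n_k=2MR$, with $R$ large, and modify $\omega=\omega_k$ according to the task. Write $q=q_k$ and $w=w_k$.

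\medskip
\noindent{\bf Task $\mathrm I(L)$.} For $1\le i\le L$ and $L^iR\le|j|<L^{i+1}R$, redefine $\omega(MR+j)=\omega(j)+i$. Then
\begin{equation}\label{copy}
w(MRq+s)=w(s+i)\quad\text{if }s=jq+r,\ \ L^iR\le|j|<L^{i+1}R,\ \ 0\le r<q-L .
\end{equation}
Thus two stretches of $w$ agree up to a shift $i$ which depends on the scale.

\medskip
\noindent{\bf Task $\mathrm{II}(L,t)$.} First choose $N\ge k$ such that, for all but $N/L$ of the $n\le N$, the term $t_n$ is at distance at least $q$ from all other terms. Discard the exceptional $n$. Take $R$ to be a multiple of $LN$ with $Rq>\max_{n\le N}|t_n|$.

We choose centres $c_s\in[0,Rq)$ for $1\le s\le R/LN$, one at a time. Each centre will use at most $N$ blocks, so at most $R/L$ blocks are ever used. Let $c$ be uniform in $[0,Rq)$ and fix $n$. The point $c+t_n$ lies in a block already used with probability at most $1/L$. The interval $c+t_n+[0,q/L)$ meets two blocks with probability at most $1/L$. So there are $c_s$ and a set $G_s$ of at least $(1-3/L)N$ undiscarded indices for which neither happens. The points $c_s+t_n$, $n\in G_s$, lie in distinct new blocks. Use these blocks, and redefine $\omega$ on them so that
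\begin{equation}\label{plant}
w(c_s+t_n+h)=h\qquad(n\in G_s,\ 0\le h<q/L).
\end{equation}
The integers $c_s+t_n+h$ in \eqref{plant} are all distinct and lie in $[-Rq,3Rq]$.

\medskip
For the $e$-th entry, a proportion at most $1/e$ of the values of $\omega$ is changed. So $\eta_k\to0$ still holds, and $S$ is mixing by Lemma \ref{mixing}.

\begin{lem}\label{visit}
For each task and $\nu\times\nu$-almost every $(y,z)$, there are infinitely many levels $k$ assigned to this task such that
$$0\le y_{k+1}<Rq,\qquad0\le z_{k+1}-MRq<Rq,$$
and
$$(S^my)_k=w(y_{k+1}+m),\quad(S^mz)_k=w(z_{k+1}+m)\qquad\text{for all }|m|<MRq/2 .$$
\end{lem}

\begin{proof}
Given $(y_k,z_k)$, the first two conditions hold with probability $(2M)^{-2}$. Given $y_{k+1}$, the residue $r_{k+1}(y)\equiv y_{k+1}-\omega_{k+1}(j_{k+1})$ is within $\eta_{k+1}$ of uniform. So for large $k$, given $(y_{k+1},z_{k+1})$, both $r_{k+1}(y)$ and $r_{k+1}(z)$ lie in $[q_{k+1}/4,3q_{k+1}/4)$ with probability at least $1/5$.

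The intersection of these events is determined by $(y_{k+2},z_{k+2})$, and only even $k$ occur. Its conditional probability given $(y_k,z_k)$ is at least $1/20M^2$. The sum of these numbers over the levels of our task diverges. By L\'evy's conditional Borel--Cantelli lemma, the intersection occurs infinitely often. Since $q_{k+1}/4=MRq/2$, the last assertion follows from \eqref{interior}.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
We prove (1) in a slightly more general form.

\begin{prop}\label{double}
Let $a,b$ and $(X,T)$ be as in Theorem \ref{D}(1). Let $\sigma_N$ be probability measures on $[-CN,CN]$ with $\sigma_N(m)\le C/N$. Then for some real $f_1,f_2\in\C(X)$ the averages
$$A_N(f_1,f_2)(x)=\sum_m\sigma_N(m)f_1(T^{am}x)f_2(T^{bm}x)$$
diverge on a dense $G_\delta$ set.
\end{prop}

\begin{proof}
Implied constants depend only on $a,b,C$. Let $\mu$ be the ergodic measure of the model, and let $x\mapsto(y,z)$ be the factor map onto $S^b\times S^a$. Put $F(y)=(-1)^{y_1}$, $F_1(x)=F(y)$ and $F_2(x)=F(z)$. Choose real continuous $f_i$ with $|f_i|\le1$ and $\|f_i-F_i\|_1\le\ep$. For $|h|\le N$,
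$$|A_N(f_1,f_2)-A_N(F_1,F_2)|(T^hx)\le\frac CN\sum_{|m|\le C'N}\big(|f_1-F_1|+|f_2-F_2|\big)(T^mx),$$
where $C'=1+C\max(|a|,|b|)$. By Birkhoff's theorem we can fix $\ep$ so that, for a.e. $x$ and all large $N$,
\begin{equation}\label{stable}
\max_{|h|\le N}|A_N(f_1,f_2)-A_N(F_1,F_2)|(T^hx)\le1/10 .
\end{equation}
By Baire's theorem it suffices to show that, for each $N_0$, the open sets
$$\Big\{\inf_{N\ge N_0}A_N(f_1,f_2)<1/4\Big\},\qquad\Big\{\sup_{N\ge N_0}A_N(f_1,f_2)>1/2\Big\}$$
are dense.

We have $A_N(F_1,F_2)(x)=\sum_m\sigma_N(m)F(S^{abm}y)F(S^{abm}z)$. This tends to $0$ in $L^2$, because $S$ is mixing. As $\mu$ has full support, \eqref{stable} shows that the first set is dense.

For the second, let $U$ be a nonempty open set, met by any $L_0$ consecutive points of an orbit. Fix a large $L\ge|b-a|L_0$. Take $x$ satisfying \eqref{stable} and Lemma \ref{visit} for the task $\mathrm I(L)$, and take a large level $k$ given by that lemma. Write $y_{k+1}=u$ and $z_{k+1}=MRq+v$, with $0\le u,v<Rq$. There are $L_0$ consecutive integers $h$ for which
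$$i=u-v+(b-a)h\in[1,L],$$
and they satisfy $|h|\le2Rq$. Choose one of them with $T^hx\in U$, and put
$$N=\big\lfloor L^{i+1}Rq/(2C|ab|)\big\rfloor .$$
Since $L$ and $k$ are large, $N\ge\max(|h|,N_0)$.

For $|m|\le CN$ put $s=v+ah+abm$. Then $|s|\le\frac34L^{i+1}Rq$. Viewing $F$ as a function on $\ZZ/q\ZZ$, Lemma \ref{visit} gives
$$F_1(T^{h+am}x)=F(w(s+i)),\qquad F_2(T^{h+bm}x)=F(w(MRq+s)).$$
By \eqref{copy} the product is $1$, unless $s=jq+r$ with $|j|<L^iR$ or $r\ge q-L$. There are $O(L^iRq+L^{i+2}R)$ such values of $s$. Therefore
$$A_N(F_1,F_2)(T^hx)\ge1-O(1/L+L/q)\ge3/4 .$$
By \eqref{stable}, the point $T^hx\in U$ belongs to the second set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Part (1) is the case where $\sigma_N$ is uniform on $[1,N]$.

For (2), identify $X$ with $Y$ as a m.p.s. and assume $|f|\le1$. Put
$$A_Nf(x)=\frac1N\sum_{n\le N}f(T^{t_n}x),\qquad V_N=A_N(f^2)-(A_Nf)^2.$$
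By mixing, $V_N$ tends in measure to the variance of $f$, which is positive because $\nu$ has full support. Hence $\limsup V_N>0$ on a dense $G_\delta$ set. It remains to show that $\liminf V_N=0$ on a dense $G_\delta$ set. So let $\delta>0$ and let $U$ be a nonempty open set, met by any $L_0$ consecutive points of an orbit. We shall find arbitrarily large $N$ and $x\in U$ with $V_N(x)\le14\delta$.

Fix $L\ge\max(4,1/\delta)$ and put $\ep=\delta/(18L^2L_0)$. Choose a real function $F$ of one coordinate $y_{k_0}$, with $|F|\le1$, such that $g=|f-F|$ has integral less than $\ep$. Take a point $y$ satisfying Birkhoff's theorem for $g$ and Lemma \ref{visit} for the task $\mathrm{II}(L,t)$. Take a large level $k$ given by that lemma, with its number $N\ge k$. For each centre $c_s$ and $0\le h<q/L$ put
$$x_{s,h}=T^{c_s+h-y_{k+1}}y,\qquad\theta(s,h)=\frac1N\sum_{n\in G_s}g(T^{t_n}x_{s,h}).$$
The integers in \eqref{plant} are distinct, so
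$$\sum_{s,h}\theta(s,h)\le\frac1N\sum_{|m|\le4Rq}g(T^my)\le\frac{9Rq\ep}N .$$
Among the pairs $(s,h)$ there are at least $Rq/(2L^2L_0N)$ disjoint runs with $s$ fixed and $L_0$ consecutive values of $h$. On one of them the sum of $\theta$ is at most $18L^2L_0\ep=\delta$. This run contains a point $x=x_{s,h}\in U$.

By \eqref{plant}, $F(T^{t_n}x)$ takes the same value $\kappa$ for all $n\in G_s$. Hence $A_N|f-\kappa|(x)\le\delta+6/L\le7\delta$, and $V_N(x)\le A_N(|f-\kappa|^2)(x)\le14\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{E}}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) follow from the existence of CF-Nil($\infty$) models.

\medskip
\noindent{\bf (1)$\Rightarrow$(4).} If $s=1$ and some $p_j$ has degree at least two, set the other functions equal to $1$ and use Theorem \ref{D}(2). Suppose instead that two linear parts are $a\ell$ and $b\ell$, where $\ell$ is a nonzero integer linear form and $a\ne b$ are nonzero integers. Absorb the constant terms into the functions and set the other functions equal to $1$. Then apply Proposition \ref{double}, with $\sigma_N$ the distribution of $\ell$ on $[1,N]^s$.

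\medskip
\noindent{\bf (4)$\Rightarrow$(3).} This is the standard Cauchy--Schwarz argument; for \eqref{two} the conclusion is in \cite{HSY,OW}. Drop the factors with constant iterates and merge those with equal linear parts. We may then assume that the $p_j$ are pairwise linearly independent linear forms. Adding a new variable and the function $1$, we may assume $d\ge2$. Let the $f_j$ be real and bounded by $1$.

Choose $Q\ge1$ and $v_2,\dots,v_d\in\ZZ^s$ with $p_j(v_j)=0$ and $p_1(v_j)=Q$. Replace $\n$ by $\n+\sum_jh_jv_j$ and average over $h_j\in[1,H_j]$. This changes the average $A_N$ by $o(1)$. For $j\ge2$ the $j$-th factor does not depend on $h_j$. After $d-1$ applications of the Cauchy--Schwarz inequality,
$$|A_N(f_1,\dots,f_d)(x)|^{2^{d-1}}\le\E_{\n\in[1,N]^s}B(T^{p_1(\n)}x)+o(1),$$
where
$$B=\E_{h_j^0,h_j^1\in[1,H_j]}\prod_{(e_2,\dots,e_d)\in\{0,1\}^{d-1}}f_1\circ T^{Q(h_2^{e_2}+\dots+h_d^{e_d})}$$
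is continuous and nonnegative. The distribution of $p_1(\n)$ is $O(1/N)$ and is supported on an interval of length $O(N)$. So by unique ergodicity the upper limit of the right side is $O(\int B\,d\mu)$. Letting the $H_j$ tend to infinity, we get
$$\limsup_N|A_N(f_1,\dots,f_d)(x)|=O\big(\interleave f_1\interleave_{d-1,T^Q}\big)\qquad\text{for every }x.$$
The same argument applies to each $f_j$.

Since the system is CF-Nil($\infty$), we can approximate each $\E(f_j|\Z_{d-1})$ in $L^{2^{d-1}}$ by a continuous function $\phi_j$, bounded by $1$, on a common topological nilfactor. Then $f_j-\phi_j$ is continuous and has arbitrarily small seminorm. By the last estimate, $\limsup_N|A_N(f_1,\dots,f_d)-A_N(\phi_1,\dots,\phi_d)|$ is arbitrarily small at every point. The averages of the $\phi_j$ converge everywhere, and hence so do those of the $f_j$. \qed

\end{document}
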